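\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fb}{\mathfrak b}
\nc{\fn}{\mathfrak n}\nc{\fl}{\mathfrak l}\nc{\fu}{\mathfrak u}
\nc{\fp}{\mathfrak p}\nc{\fm}{\mathfrak m}\nc{\fk}{\mathfrak k}
\nc{\fa}{\mathfrak a}\nc{\fc}{\mathfrak c}\nc{\fz}{\mathfrak z}
\nc{\fr}{\mathfrak r}
\nc{\hg}{\hat{\mathfrak g}}\nc{\cg}{\check{\mathfrak g}}
\nc{\KK}{\mathbb K}\nc{\LL}{\mathbb L}
\nc{\CD}{\mathcal D}\nc{\CO}{\mathcal O}\nc{\CW}{\mathcal W}\nc{\CY}{\mathcal Y}
\nc{\Op}{\on{Op}}\nc{\Ad}{\on{Ad}}\nc{\gr}{\on{gr}}
\nc{\md}{\text{--}\mathrm{mod}}
\nc{\vac}{|0\rangle}

\begin{document}

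\title[Opers and modular representations]
{Opers and irreducible representations of affine Kac--Moody algebras
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\ssec{}

Fix a simple group $G$ of adjoint type over an algebraically closed field $k$,
whose characteristic $p$ is large compared with the root system (see
Sect.~\ref{conv}). Put $K=k((t))$, and let $\hg=\fg(K)\oplus k\mathbf 1$ be the
affine Kac--Moody algebra at the critical level. With $x_n=x\otimes t^n$, its
bracket is
$$[x_m,y_n]=[x,y]_{m+n}+m\,\delta_{m+n,0}\,\kappa(x,y)\mathbf 1,
\qquad \kappa=-\tfrac12\kappa_{Kil}.$$
All $\hg$-modules are assumed smooth (each vector is killed by some
$t^N\fg[[t]]$), with $\mathbf 1$ acting by $1$. They need not be graded.

Two families of central operators act on such a module. One comes from the
Feigin--Frenkel center; its characters are the opers $\chi$ on $\on{Spec}K$ for
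the Langlands dual Lie algebra $\cg$. The other consists of the operators
$$\iota(x_n)=x_n^p-(x^{[p]})_{pn}.$$
A module has {\it $p$-character} $\xi\in\fg^*(K)$ if each $\iota(x_n)$ acts by
$\xi(x_n)^p$, where $\xi(x_n)=\on{Res}t^n\langle\xi,x\rangle\,dt$. We write
$\hg\md_{\xi,\chi}$ for the category of modules with $p$-character $\xi$ and
central character $\chi$. If $k$ is uncountable, Schur's lemma places every
irreducible module in one of these categories.

Over $\mathbb C$, Frenkel and Gaitsgory \cite{FG1} studied the modules whose
oper has no singularity. Along with the exactness of global sections on the
affine Grassmannian, they showed that the $G[[t]]$-integrable modules with such a
central character form the category of vector spaces. In \cite{FG2} they proposed
that, for an arbitrary oper $\chi$, the modules with central character $\chi$
realize the local geometric Langlands correspondence. In particular, these modules
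and the action of $G(K)$ on them should depend only on the local system
underlying $\chi$. For opers without singularity, the whole category was described
by Raskin and Yang \cite{RY}.

In characteristic $p$ the center has been studied in \cite{AW,ATV,DL}, and
irreducible graded modules in \cite{M,AW,JLM}. In this paper we classify the
modules with arbitrary ramification over the entire smooth locus of the following
variety. Let $\fc=\fh^*/W=\check\fh/W$, let $\varpi:\fg^*\to\fc$ and
$\check\varpi:\cg\to\fc$ be the Chevalley maps, and set
$$\CY=\fg^*\underset{\fc}\times\cg.$$
An oper $\chi$ has a $p$-curvature $\psi_\chi\in\cg(K)$, defined up to
conjugation. Let $\xi^{(p)}$ be obtained from $\xi$ by raising its coordinates
to the power $p$.

\begin{thm} \label{main}
\hfill

\noindent{\em (1)} The category $\hg\md_{\xi,\chi}$ is zero unless
$(\xi^{(p)},\psi_\chi)\in\CY(K)$.

\noindent{\em (2)} If $(\xi^{(p)},\psi_\chi)$ is a $K$-point of the smooth locus
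of $\CY$, then $\hg\md_{\xi,\chi}$ is equivalent to the category of vector
spaces. Thus it has a unique irreducible object $\LL(\xi,\chi)$, and each of
its objects is a direct sum of copies of $\LL(\xi,\chi)$.
\end{thm}

The hypothesis is symmetric in $\fg$ and $\cg$. It concerns only the generic
point of the disc, so it allows any poles and any degeneration at $t=0$.
It holds whenever one of $\xi$ and $\psi_\chi$ is {\it regular}, i.e., has a
centralizer of minimal dimension. For $\mathfrak{sl}_2$ the only point of $\CY$
that it excludes is $(0,0)$. When $\psi_\chi$ is regular, all $p$-characters are
covered, and we obtain a complete list of irreducible modules:

\begin{cor} \label{orbits}
Let $k$ be uncountable, and let $\chi$ be an oper with regular $p$-curvature.
Then $\xi\mapsto\LL(\xi,\chi)$ is a $G(K)$-equivariant bijection from
$$\{\xi\in\fg^*(K)\mid \varpi(\xi)^{(p)}=\check\varpi(\psi_\chi)\}$$
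onto the set of isomorphism classes of irreducible modules with central
character $\chi$. In particular, this $G(K)$-set depends only on the local system
underlying $\chi$.
\end{cor}

The modules $\LL(\xi,\chi)$ will be constructed explicitly. For example, a baby
Wakimoto module of \cite{AW} is irreducible as soon as its oper has regular
$p$-curvature. Each oper with regular nilpotent $p$-curvature carries exactly
one irreducible module with $\xi=0$. Mathieu's module of highest weight $-\rho$
(see \cite{M,AW}) is one member of this family.

\ssec{}

Theorem \ref{main} is an affine counterpart of the theorem of Brown and Goodearl
\cite{BG1} that $U(\fg)$ is an Azumaya algebra over the smooth locus of its
center. The case of regular $\psi_\chi$ corresponds to the Azumaya property of
the Steinberg block \cite{BG2}, on which the localization theory of \cite{BMR}
relies. The argument of \cite{BG1} uses finiteness over the center and finiteness
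of global dimension. Neither is available for $\hg$.

Our results have three limitations. We do not treat the singular locus of $\CY$,
where the conclusion can fail (Sect.~\ref{example}). We do not make the bound on
$p$ explicit. Finally, Corollary \ref{orbits} is the analogue of the prediction
of \cite{FG2} for irreducible objects only: we do not compare the categories in
which the $p$-character varies.

\ssec{}

The proof has two parts. If $\xi$ is regular, we conjugate it until it has a
pole of very high order $2m$, and induce from a character of $t^m\fg[[t]]$.
For a suitable filtration the enveloping algebra degenerates to a Weyl algebra
tensored with a polynomial ring, and the Feigin--Frenkel center accounts for the
second factor. The choice of subalgebra follows Howe's construction for $p$-adic
groups \cite{Ho}, and the statement is an analogue of Premet's Morita equivalence
\cite{P}. The idea of detecting self-extensions by the center is taken from
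\cite{BD} and \cite{FG1}.

The general case is reduced to this one by parabolic Wakimoto induction.
Modulo part of the $p$-center, the free field homomorphism turns out to be
injective. It becomes an isomorphism after inverting a single function $H$
on opers for the Levi subgroup, which we call the {\it Hasse invariant}.
It is constructed from a norm map that exists because the level is critical.
We then show that the smoothness hypothesis makes $H$ a non-zero Laurent series.
There is a parallel with mod $p$ representations of $p$-adic groups, where
compact induction becomes parabolic induction after inverting a Hecke operator
\cite{BL,He}.

\ssec{Contents}

Sect.~\ref{center} recalls the center and the free field homomorphism, and proves
Theorem \ref{main}(1). Regular $p$-characters are treated in Sect.~\ref{regular}.
In Sect.~\ref{induction} we deduce Theorem \ref{main}(2) from two properties of
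the Hasse invariant, Theorems \ref{free} and \ref{nonzero}. These are proved in
Sects.~\ref{proof free} and \ref{proof nonzero}.

\ssec{Conventions} \label{conv}

From now on $G$ may also be a standard Levi subgroup of the original group. We
fix $B=TN$, with $\fh=\on{Lie}T$, and Chevalley generators $e_\alpha,f_\alpha$.
We identify $\fg^*$ with $\fg$ by an invariant form defined over $\mathbb F_p$.

The homomorphisms recalled in Sects.~\ref{opers} and \ref{wak} exist over
$\mathbb Q$, and each is determined by the images of finitely many generators.
So they are defined, for all standard Levi subgroups at once, over a ring
$\mathbb Z[1/D]$. The identities that they satisfy persist over this ring, since
the modules involved are torsion-free. We take $p\nmid D$ and reduce modulo $p$.
We also require $p>|W|$ and $p>\dim\fg$, and take $p$ so large that adjoint
orbits are separable and the theorems of Chevalley, Kostant and
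Jacobson--Morozov hold for all Levi subalgebras of $\fg$ and $\cg$.

A {\it differential algebra} is a commutative $k$-algebra with an iterative
higher derivation $(\partial^{(n)})$, i.e., a commutative vertex algebra.
Examples are $K$ and its separable closure $\KK$. The kernel of $\partial$ on
$\KK$ is $\KK^p$.

\section{The center and the free field homomorphism} \label{center}

\ssec{} \label{opers}

Let $V_\fg$ be the vacuum vertex algebra at the critical level; its modules
are the smooth $\hg$-modules. For $x\in\fg$, the element
$\iota(x)=\iota(x_{-1})\vac$ is central, and
$$Y(\iota(x),z)=\sum_n\iota(x_n)z^{-p(n+1)},$$
see \cite{AW,JLM}. On a module with $p$-character $\xi$ this field equals
$\langle\xi(z),x\rangle^p$.

Let $\check f\in\cg$ be the sum of the negative simple root vectors. An oper over
a differential algebra $A$ is an $\check N(A)$-gauge class of operators
$$\nabla=\partial+\check f+v,\qquad v\in\check\fb(A).$$
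Each class has a unique canonical representative, with $\check f+v$ in the
Kostant slice. We normalize the $p$-curvature as $\psi=-\nabla^p\in\cg(A)$.
It commutes with $\nabla$.

The Feigin--Frenkel center $\fz_\fg=V_\fg^{G[[t]]}$ is a free differential
algebra on elements $S_1,\dots,S_r$. Here $S_i$ has conformal weight $d_i$,
and its symbol is a basic invariant $P_i\in k[\fg^*]^G$ of degree $d_i$. The
$S_i$ are identified with the coefficients of the canonical representative, so
that $\Op_G(A)$ is the set of differential homomorphisms $\fz_\fg\to A$.
See \cite{FF,F} for characteristic zero and \cite[Theorem 1.3]{ATV} for
characteristic $p$. A module has central character $\chi\in\Op_G(K)$ if $Y(S,z)$
acts by the scalar series $\chi(S)(z)$ for all $S\in\fz_\fg$. For the torus,
our sign convention is that $\partial-\lambda$ sends $h\in\fh$ to
$\langle\lambda,h\rangle$. We denote this oper simply by $\lambda$.

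The group $G(K)$ acts on $\hg$. The element $t^\mu$ adds
$\langle\alpha,\mu\rangle$ to the index of a root vector of weight $\alpha$, and
sends $h_0$ to $h_0+\kappa(\mu,h)\mathbf 1$. This action fixes the modes of the
$S_i$ and commutes with $\iota$, extended to $\fg(K)$ semilinearly and
continuously. Indeed, it suffices to check this for $G(k)$ and for the $t^\mu$,
which generate a dense subgroup of $G_{ad}(K)$. For them the first assertion
comes from characteristic zero, and the second holds because $\kappa$ is defined
over $\mathbb F_p$. Hence $g\in G(K)$ gives an equivalence
\begin{equation} \label{twist}
\hg\md_{\xi,\chi}\simeq\hg\md_{\Ad^*_g\xi,\chi}.
\end{equation}

\ssec{} \label{wak}

Let $P=LU$ and $P_-=LU_-$ be opposite standard parabolic subgroups, and let
$\Delta_U$ be the set of roots of $\fu$. Choose a cocharacter $\mu$ of $T$ that
pairs to $0$ with the simple roots of $L$ and to $1$ with the other simple roots.

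Let $\CD_U$ be the $\beta\gamma$-system on $U$ in exponential coordinates. Its
generators $\gamma_\alpha$ and $\beta_\alpha$, $\alpha\in\Delta_U$, have
conformal weights $0$ and $1$ and $T$-weights $-\alpha$ and $\alpha$.
The $\gamma_\alpha$ generate the algebra $\CO$ of functions on $U[[t]]$.
The parabolic free field homomorphism
$$w_\fp:V_\fg\to\CD_U\otimes V_\fl$$
has the following properties, see \cite[Sects.~6.3 and 8.3]{F} and also \cite{DL}.

\smallskip

\noindent (a) It is $L[[t]]$-equivariant, and it preserves conformal weights and
the PBW filtrations, in which $\gamma_\alpha$ has order $0$. The map $\gr w_\fp$
is the pull-back of functions on arcs along
$U\times\fu_-^\perp\to\fg^*$, $(u,\eta)\mapsto\Ad^*_u\eta$.

\smallskip

\noindent (b) We have
$w_\fp(e_\alpha)=\beta_\alpha+\sum_{\alpha'>\alpha}
a_{\alpha\alpha'}(\gamma)\beta_{\alpha'}$ for $\alpha\in\Delta_U$. For $x\in\fl$
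we have $w_\fp(x)=q_x\otimes1+1\otimes x$, with $q_x$ bilinear in $\beta,\gamma$.
The algebra $\fg[[t]]$ acts on $\CO$ by the vector fields coming from
$U\subset G/P_-$. On the associated graded of the target, $\fu[[t]]$ acts by left
translations along $U$.

\smallskip

\noindent (c) There is an isomorphism $\CD_U\otimes\CD_{N\cap L}\simeq\CD_N$,
preserving both gradings, under which
$(1\otimes w_{\fb\cap\fl})\circ w_\fp=w_\fb$.

\smallskip

\noindent (d) The map $w_\fp$ embeds $\fz_\fg$ into $1\otimes\fz_\fl$. The
corresponding map $\Op_L\to\Op_G$ is the Miura transformation
$\partial+\check f_L+v\mapsto\partial+\check f+v$.

\smallskip

Let us recall why (c) holds. Both algebras are the chiral differential operators
on $N$, generated by the functions and the currents of $\fn$. The two
homomorphisms have the same symbol, so their values on $x\in\fg$ differ by a
$1$-form on $N$ of the same weight as $x$. This form is zero for $x\in\fb$.
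For $x=f_\alpha$ with $\alpha$ simple, it is a multiple of $d\gamma_\alpha$,
and the operator product with $e_\alpha$ forces the multiple to be zero.

Let $\CD'_U$ be the quotient of $\CD_U$ by the vertex ideal generated by the
central elements $\gamma_\alpha^p$, and put
$$\CW=\CD'_U\otimes V_\fl.$$
By (b), $\CW$ is generated by the image of $V_\fg$ and the $\gamma_\alpha$.
The next lemma is a weak form of results of \cite{AW,DL}.

\begin{lem} \label{pcenter}
The image of $\iota(x)$ in $\CW$ is $0$ for $x\in\fu_-$, is $1\otimes\iota(x)$
for $x\in\fl$, and is $\beta_\alpha^p$ for $x=e_\alpha$, $\alpha\in\Delta_U$.
\end{lem}

\begin{proof}
The action of $\fg[[t]]$ on $\CO$ comes from a group action on arcs, so it is
restricted. Hence the image of $\iota(x)$ commutes with the $\gamma_\alpha$.
It also commutes with the image of $V_\fg$, and is therefore central in $\CW$.
The annihilation modes of $\beta,\gamma$ act as partial derivatives. So a central
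element of conformal weight $p$ lies in
$\bigoplus_\alpha k\beta_\alpha^p\oplus(1\otimes V_\fl)$. Comparing weights gives
the first assertion, and comparing weights and symbols gives the third.
For $x\in\fl$, the image is the sum of $1\otimes\iota(x)$ and a central element
of $\CD'_U$ of conformal weight $p$ and $\mu$-weight $0$. The latter vanishes.
\end{proof}

For $Q\in\mathbb F_p[\fc]\subset\mathbb F_p[\fg^*]$, let $Q(\iota)\in V_\fg$ be
the result of substituting $\iota(x)$ for each Chevalley basis vector $x$.
On a module with $p$-character $\xi$ it acts by $Q(\xi)^p$. So the following
statement, a local analogue of one in \cite{BT}, implies Theorem \ref{main}(1).

\begin{prop} \label{compat}
The element $Q(\iota)$ lies in $\fz_\fg$, and its value on an oper $\chi$ is
$Q(\check\varpi(\psi_\chi))$.
\end{prop}

\begin{proof}
An element $g\in G[[t]]$ sends $\iota(x)$ to $\iota(\Ad_{g(0)}x)$, so it fixes
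$Q(\iota)$. By (d), it suffices to compare the two functions on the opers
$\partial+\check f-\lambda$. Apply Lemma \ref{pcenter} to $P=B$. It shows that
the first function equals $Q(\sigma)$, where
$$\langle\sigma,h\rangle=\langle\lambda,h\rangle^p
-\partial^{(p-1)}\langle\lambda,h\rangle,\qquad h\in\fh(\mathbb F_p).$$
The $p$-curvature of $\partial+\check f-\lambda$ lies in $\check\fb_-$, and its
Cartan component is $-(\partial-\lambda)^p=\sigma$.
\end{proof}

\section{The case of a regular $p$-character} \label{regular}

\ssec{}

This section is devoted to the following part of Theorem \ref{main}.

\begin{thm} \label{reg}
If $\xi$ is regular and $(\xi^{(p)},\psi_\chi)\in\CY(K)$, then
$\hg\md_{\xi,\chi}$ is equivalent to the category of vector spaces.
\end{thm}

The loop algebra of the center of $\fg$ acts by scalars prescribed by $\chi$.
So we may assume that $G$ is semisimple and adjoint. Let $e,f$ belong to a
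principal $\mathfrak{sl}_2$-triple with $e\in\fn$.

The element $\xi$ is $G(K)$-conjugate to a point of $f+\fg^e(K)$. Indeed, the
transporter is a torsor under the centralizer of a regular element. Since
$p>\dim\fg$, Jordan decompositions are defined over $K$, so this centralizer is
the product of a $K$-torus and a vector group. The torsor is then trivial,
because $K$ is a $C_1$ field.

Conjugating further by $\check\rho(t^{2m})$ with $m$ large and using
\eqref{twist}, we may assume that
$$\xi\in t^{-2m}f+\fg^e[[t]],$$
and that every $\chi(S_i)$ has a pole of order at most $m$.

\ssec{}

Put $\theta(x_n)=(f,x)\delta_{n,2m-1}$ and $\tilde x_n=x_n-\theta(x_n)$.
The functional $\theta$ is a character of $\fk=t^m\fg[[t]]$, and it agrees with
$\xi$ on $\fk$. Set
$$\deg\tilde x_n=2m-1-2n.$$
This is negative exactly when $x_n\in\fk$. We have
\begin{equation} \label{comm}
[\tilde x_n,\tilde y_{n'}]=(f,[x,y])\delta_{n+n',2m-1}
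+\text{terms of degree}<\deg\tilde x_n+\deg\tilde y_{n'}.
\end{equation}
So a monomial of degree $\le d$ is a combination of monomials of degree $\le d$
that are {\it ordered}, i.e., have weakly increasing indices.

By Kostant's theorem, the elements $b_i=dP_i(f)$ form a basis of $\fg^f$. Let
$S_i[n]$ be the coefficient of $z^{-n-1-2m(d_i-1)}$ in $Y(S_i,z)$.

\begin{lem} \label{symbol}
On any given vector of a smooth module, $S_i[n]-\tilde b_{i,n}$ acts as a finite
combination of monomials of degree less than $\deg\tilde b_{i,n}$.
\end{lem}

\begin{proof}
On a given vector, $S_i[n]$ acts as a finite sum of products of $l\le d_i$ modes,
all with the same sum $\Sigma$ of indices. Substitute
$x_n=\tilde x_n+\theta(x_n)$. A term in which $q\le l$ factors are replaced by
scalars has degree $(l+q)(2m-1)-2\Sigma$. The terms with $l=q=d_i$ add up to a
coefficient of $P_i(z^{-2m}f)=0$. The terms with $l=d_i$ and $q=d_i-1$ add up to
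the relevant coefficient of $z^{-2m(d_i-1)}\tilde b_i(z)$, which is
$\tilde b_{i,n}$. All other terms have $l+q\le2d_i-2$.
\end{proof}

\ssec{}

Let $\mathbb I$ be the $\hg$-module induced from the character $\theta$ of $\fk$,
with its filtration $F_d$ by degree. Then $\gr\mathbb I$ is the polynomial ring in
the $x_n$ with $n<m$. For $n\ge m$, the operator $\tilde x_n$ acts on it as the
derivation with constant coefficients given by \eqref{comm}.

The subspace $\fr=[e,\fg]$ is complementary to $\fg^f$, which is the kernel of
the form $(f,[x,y])$. Let $y$ run through a basis of $\fr$. For $n<m$, the central
operators $S_i[n]$ and $\iota(y_n)$ have symbols $b_{i,n}$ and $y_n^p$. Hence
$\mathbb I$ is free over the polynomial ring that they generate, with a basis of
ordered monomials in the $y_n$ with exponents less than $p$. Let $\LL$ be the
quotient of $\mathbb I$ in which these operators take the values prescribed by
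$\chi$ and $\xi$. Then
$$\gr\LL=k[y_n]_{n<m}/(y_n^p),$$
and the $\tilde x_n$ with $x\in\fr$, $n\ge m$, span all the partial derivatives.

Call a vector of a module an {\it eigenvector} if it is killed by all
$\tilde x_n$ with $n\ge m$. Passing to symbols, we see that the eigenvectors of
$\LL$ are the multiples of its generator. Hence $\on{End}(\LL)=k$, and $\LL$ lies
in some $\hg\md_{\xi',\chi'}$.

For $n\ge m$, the operator $S_i[n]$ kills the generator by Lemma \ref{symbol},
and $\chi$ vanishes on it by the choice of $m$. So $\chi'=\chi$. Next, $\xi'-\xi$
vanishes on $\fr(K)$, so it belongs to $\fg^e(K)$. Thus $\xi$ and $\xi'$ lie in
the Kostant slice $t^{-2m}f+\fg^e(K)$. By Proposition \ref{compat} they have the
same invariants, and therefore $\xi'=\xi$.

\ssec{}

Let $M\in\hg\md_{\xi,\chi}$. The operators $\tilde x_n$ with $n\ge m$ define a
smooth restricted action of $\fk$ on $M$. The finite-dimensional quotients
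$\fk/t^N\fg[[t]]$ are $p$-nilpotent, so $M$ has a non-zero eigenvector if
$M\ne0$. This shows that $\LL$ is irreducible. Every eigenvector of $M$ generates a
quotient of $\LL$. So the submodule $M_1$ generated by all of them has the form
$\LL\otimes E$, and we filter it by the $F_d\LL\otimes E$. It remains to prove
that $M_1=M$.

Otherwise, choose $v\in M$ whose image in $M/M_1$ is a non-zero eigenvector. For
$n\ge m$ set $c(x_n)=\tilde x_nv\in M_1$. These vectors vanish for large $n$, but
not for all $n$. Let $d\ge1$ be the least integer such that
$c(x_n)\in F_{d+\deg\tilde x_n}M_1$ for all $x_n$, and let $\bar c(x_n)$ be the
corresponding symbols. Consider the identities
$$\tilde x_nc(y_{n'})-\tilde y_{n'}c(x_n)=c([x,y]_{n+n'}),\qquad
\tilde x_n^{p-1}c(x_n)=c((x^{[p]})_{pn}),\qquad S_i[n]v=0.$$
An ordered monomial of negative degree ends with a factor from $\fk$. So the last
identity and Lemma \ref{symbol} give $\bar c(b_{i,n})=0$. We may therefore view
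$\bar c$ as a $1$-form $\sum c_y\,dy$ in the variables $y$ of $\gr\LL$, with
values in $E$. In the first two identities the right-hand sides have lower
degree. They say that this form is closed and that $\partial_y^{p-1}c_y=0$.

Only finitely many $c_y$ are non-zero, and by closedness they involve only the
corresponding variables. On $k[y]/(y^p)$ the kernel of $\partial_y^{p-1}$ is the
image of $\partial_y$. Integrating in one variable at a time, we find that
$\bar c$ is the differential of an element of $\gr_dM_1$. Subtracting a lift of
this element from $v$ lowers $d$. After finitely many steps $v$ becomes an
eigenvector, which contradicts $v\notin M_1$. This proves Theorem \ref{reg}.

\section{Parabolic induction} \label{induction}

\ssec{} \label{Lreg}

We return to the notation of Sect.~\ref{wak}, and put $\fc_L=\check\fh/W_L$.
Let $F$ be $K$ or $\KK$. The {\it characteristic} of an element of $\Op_L(F)$
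is the image of its $p$-curvature in $\fc_L(F)$.

Let $\chi\in\Op_G(F)$, and let $a\in\fc_L(F^p)$ lie over
$\check\varpi(\psi_\chi)$. Since $p>|W|$, we can lift $a$ to
$\sigma\in\check\fh(\KK^p)$. Let $\check M$ be the centralizer of $\sigma$.
Over $\KK$, the element $\psi_\chi$ is conjugate to $\sigma+\check n$ with
$\check n\in\check\fm(k)$ nilpotent. We call $(\chi,a)$ {\it $L$-regular} if
$\check n$ has a regular component in every simple factor of $\check\fm$ that is
not contained in $\check\fl$. This is automatic when $\psi_\chi$ is regular.

We will use the following observation (cf.~\cite{F}). {\it A horizontal reduction
of $\chi$ to $\check P_-$ over $F$ lies in the open $\check N$-orbit, and it
exhibits $\chi$ as the image of an element of $\Op_L(F)$.} Indeed, by the Bruhat
decomposition, an $\check N(F)$-gauge transformation takes the reduction to a
constant point $\dot w\check P_-$. Horizontality then means that
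$\check f+v\in\Ad_w\check\fp_-$. This $\check T$-stable subalgebra must contain
all negative simple root vectors, so it equals $\check\fp_-$. Hence
$v\in\check\fb\cap\check\fl$.

Let $\mathcal B\subset\fz_\fl$ be the differential subalgebra generated by
$\fz_\fg$ and the elements $Q(\iota)$, $Q\in\mathbb F_p[\fc_L]$. By Proposition
\ref{compat}, the restriction of an $L$-oper to $\mathcal B$ is determined by its
image in $\Op_G$ and its characteristic.

\begin{prop} \label{reduction}
Let $(\chi,a)$ be $L$-regular. Then there is a unique $\chi_L\in\Op_L(F)$ with
image $\chi$ and characteristic $a$. Moreover, there is $c\in\mathcal B$ with
$\chi_L(c)\neq0$ and $\mathcal B[c^{-1}]=\fz_\fl[c^{-1}]$.
\end{prop}

\begin{proof}
Let $\widetilde X$ be the variety of pairs consisting of a conjugate of
$\check\fp_-$ and an element of it. The natural map
$$\widetilde X\to X:=\cg\underset{\fc}\times\fc_L$$
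is proper and birational. The variety $X$ is a complete intersection, smooth over
the regular locus of $\cg$, and hence normal.

Write $\chi$ in canonical form $\partial+A$. We claim that the geometric fiber
over $(\psi_\chi,a)$ has one point. To see this, conjugate $\psi_\chi$ to
$\sigma+\check n$. A parabolic in the fiber contains a Borel subalgebra in which
$\sigma+\check n$ has Cartan component $\sigma$. Such a Borel subalgebra is
$\Ad_g\check\fb_-$ with $g\in\check M$, and it contains $\check n$. On the factors
where $\check n$ is regular, this determines $g$ modulo $\check B_-$. The other
factors lie in $\check L$, so they normalize $\check\fp_-$. This proves the claim.
By Zariski's main theorem, $\widetilde X\to X$ is an isomorphism near
$(\psi_\chi,a)$. Let $\check\fp$ be the resulting parabolic over $F$.

Let $\tau:F\to F[\epsilon]/(\epsilon^2)$ be the homomorphism
$1+\epsilon\partial$. We have $\tau(a)=a$ and
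$\Ad_{1+\epsilon A}\tau(\psi_\chi)=\psi_\chi$. It follows that
$\Ad_{1+\epsilon A}\tau(\check\fp)=\check\fp$, i.e., $\check\fp$ is horizontal.
The observation above now produces $\chi_L$.

Choose a function $c$ on $X$, non-zero at $(\psi_\chi,a)$, such that over
$\{c\neq0\}$ our map is an isomorphism and the parabolic lies in the open orbit.
There the parabolic is $\Ad_u\check\fp_-$ for a regular $\check U$-valued
function $u$. Consider the universal $L$-oper over $\fz_\fl$, and let $\nabla$ be
the canonical form of its image. The $p$-curvature of $\nabla$ and the universal
characteristic form a $\mathcal B$-point of $X$. We pull back $c$ and $u$
along it. Over $\fz_\fl[c^{-1}]$ the tautological reduction of $\nabla$ to
$\check P_-$ lifts this point, so it is $u\check P_-$. Hence the gauge transform
of $\nabla$ by $u^{-1}$ represents the universal $L$-oper. Its coefficients lie in
$\mathcal B[c^{-1}]$, and so do the coefficients of its canonical form.
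Therefore $\mathcal B[c^{-1}]=\fz_\fl[c^{-1}]$. This also implies that $\chi_L$
is unique.
\end{proof}

\ssec{}

Let $V'$ be the quotient of $V_\fg$ by the vertex ideal generated by
$\iota(\fu_-)$. By Lemma \ref{pcenter}, $w_\fp$ induces a homomorphism
$\phi:V'\to\CW$. The next two theorems will be proved in
Sects.~\ref{proof free} and \ref{proof nonzero}.

\begin{thm} \label{free}
The map $\phi$ is injective. There is an element $H\in\fz_\fl$, defined by
\eqref{hasse} below, such that the image of $\phi$ contains $1\otimes H$ and all
the $\gamma_\alpha\otimes H$.
\end{thm}

\begin{thm} \label{nonzero}
If $(\chi,a)$ is $L$-regular, then $\chi_L(H)\neq0$.
\end{thm}

\ssec{}

Suppose that $\xi$ vanishes on $\fu_-(K)$, and let $\xi_L$ be its restriction to
$\fl(K)$. Consider the $\CD'_U$-modules on which each $\beta_\alpha^p$ acts by
$\langle\xi,e_\alpha\rangle^p$. The pairs of operators
$\beta_{\alpha,n}-\xi(e_{\alpha,n})$, $\gamma_{\alpha,-n}$ generate commuting
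copies of $\on{Mat}_p(k)$. Any vector is killed by the annihilation operator in
all but finitely many pairs. Hence every such module is the tensor product of an
irreducible Fock module $\Phi_\xi$ with its space of vacuum vectors.

\begin{thm} \label{ind}
Let $a\in\fc_L(K^p)$ be the image of $\xi_L^{(p)}$, and assume that $(\chi,a)$ is
$L$-regular. Then $M\mapsto\Phi_\xi\otimes M$ is an equivalence
$$\hat\fl\md_{\xi_L,\chi_L}\simeq\hg\md_{\xi,\chi}.$$
\end{thm}

\begin{proof}
By Theorem \ref{free} we may regard $V'$ as a subalgebra of $\CW$. By Lemma
\ref{pcenter} it contains $\mathcal B$. An object of $\hg\md_{\xi,\chi}$ is a
$V'$-module on which $\mathcal B$ acts through $\chi_L$.

Take $c$ as in Proposition \ref{reduction}, choose $n$ with $c^nH\in\mathcal B$,
and put $b=c^{n+1}H$. Then $V'[b^{-1}]$ contains the $\gamma_\alpha$, so
\begin{equation} \label{localized}
V'[b^{-1}]=\CW[b^{-1}],\qquad \mathcal B[b^{-1}]=\fz_\fl[b^{-1}].
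\end{equation}
By Theorem \ref{nonzero}, the central field $Y(b,z)$ acts on our module by a
non-zero scalar Laurent series. This series is invertible, so the action of $V'$
extends uniquely to $V'[b^{-1}]$.

By \eqref{localized} and Lemma \ref{pcenter}, $\hg\md_{\xi,\chi}$ is therefore
the category of $\CW$-modules on which $\beta_\alpha^p$ acts by
$\langle\xi,e_\alpha\rangle^p$ and $V_\fl$ acts with characters $(\xi_L,\chi_L)$.
Taking vacuum vectors identifies it with $\hat\fl\md_{\xi_L,\chi_L}$.
\end{proof}

For $L=T$ this gives the irreducibility of baby Wakimoto modules stated in the
introduction.

\ssec{}

We can now prove Theorem \ref{main}(2). Let $\xi=s+n$ be the Jordan decomposition,
and let $M$ be the centralizer of $s$. Over $\KK$, conjugate $s$ into $\fh^*$ and
$\psi_\chi$ to $s^{(p)}+\check n$. This matches the simple factors of $\fm$ with
those of $\check\fm$.

We claim that on each factor at least one of $n$ and $\check n$ is regular.
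The variety $\CY$ has pure dimension $2\dim\fg-r$. So smoothness means that the
images of $d\varpi$ and $d\check\varpi$ span the tangent space of $\fc$. These
images may be computed in $\fm$ and $\check\fm$, since $\fg=\fm+[\fg,\xi]$,
similarly for $\cg$, and $\fc_M\to\fc$ is \'etale at the point in question.
Consider a simple factor with Coxeter number $h$ and its basic invariant of
degree $h$. The differential of this invariant at a nilpotent element has weight
$2h-2$ for the Jacobson--Morozov cocharacter. This weight occurs only if all the
Dynkin labels are $2$. So the differential vanishes at every non-regular nilpotent
element, and the claim follows.

Let $M^\flat$ be the product of the simple factors of $M$ on which $n$ is not
regular, and let $n^\flat$ be the corresponding component of $n$. Both are defined
over $K$. Every connected reductive group over $K$ is quasi-split
\cite[8.6]{BS}. Applying this to the Levi quotient of the Jacobson--Morozov
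parabolic of $n^\flat$, we find a Borel $K$-subgroup of $M^\flat$ whose Lie
algebra contains $n^\flat$. Choose a maximal $K$-torus in it. The sum of the
positive coroots is a cocharacter defined over $K$. By \eqref{twist}, we may
assume that it is an antidominant cocharacter of $T$. Let $L$ be its centralizer
in $G$.

Now $n^\flat\in\fu_-$ and $\xi_L=\xi-n^\flat\in\fl$, so $\xi$ vanishes on
$\fu_-(K)$. The simple factors of $M\cap L$ are exactly the factors of $M$ on
which $n$ is regular. Hence $\xi_L$ is regular in $\fl$, and by the claim
$(\chi,a)$ is $L$-regular. Theorem \ref{ind}, followed by Theorem \ref{reg} for
$L$, completes the proof. Corollary \ref{orbits} follows from the theorem and
\eqref{twist}.

\ssec{} \label{example}

Some hypothesis is needed in Theorem \ref{main}(2). The oper
$\chi=\partial+\check f$ has $\psi_\chi=0$. For $w\in W$, take the graded simple
module of highest weight $w(\rho)-\rho$. Central operators of non-zero degree or
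weight act on it by zero. The zero modes of the $S_i$ act by the same scalars as
on the vacuum, namely by zero, since this holds in characteristic zero. So the
module lies in $\hg\md_{0,\chi}$. Its highest weight line is the space of
invariants of the pro-$p$-nilpotent algebra $\fn+t\fg[[t]]$. Hence it is
irreducible even as an ungraded module, and we obtain $|W|$ pairwise
non-isomorphic irreducible objects.

\section{Proof of Theorem \ref{free}} \label{proof free}

\ssec{}

To prove injectivity, it suffices to treat $\gr\phi$. Let $A$ be the ring of
functions on arcs in $\fu_-^\perp$. By the PBW theorem and property (a), $\gr\phi$
is a ring homomorphism
$$A[f_{\alpha,-n-1}]/(f_{\alpha,-n-1}^p)\to
A[\gamma_{\alpha,-n}]/(\gamma_{\alpha,-n}^p),
\qquad \alpha\in\Delta_U,\ n\geq0.$$
Filter the two sides by the powers of the ideals generated by the $f$'s and the
$\gamma$'s, and pass once more to the associated graded rings. The resulting map
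is the identity on $A$. On the generators it is given by
$$f_\alpha\mapsto-\sum_{\alpha'\in\Delta_U}
\eta([e_{\alpha'},f_\alpha])\,\gamma_{\alpha'},\qquad\eta\in\fu_-^\perp,$$
and by the divided derivatives of this formula. This substitution is block
triangular with respect to $n$. Its diagonal blocks have non-zero determinant, as
one sees by taking a generic $\eta\in\fh^*$. So the map becomes an isomorphism
over the fraction field of $A$. Since its source is free over $A$, it is injective.

\ssec{}

To construct $H$ we use the following result of Farnsteiner and Strade \cite{FS}.
Let $\fa\subset\fk$ be finite-dimensional restricted Lie algebras, and put
$\delta(x)=\on{Tr}(\on{ad}x,\fk/\fa)$ for $x\in\fa$. Then
\begin{equation} \label{FS}
u(\fk)\underset{u(\fa)}\otimes k_\delta\simeq\on{Hom}_{u(\fa)}(u(\fk),k),
\end{equation}
where $u$ denotes the restricted enveloping algebra. We will apply this to open
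subalgebras of pro-finite-dimensional algebras, after dividing by a small open
ideal.

Write $m_\alpha=\langle\alpha,\mu\rangle\geq1$ for $\alpha\in\Delta_U$, and set
$$\nu=\prod_{\alpha\in\Delta_U}\ \prod_{n=1}^{m_\alpha}f_{\alpha,-n}^{\,p-1}\,\vac,$$
with the factors in some fixed order. We use the same letter for this vector in
$V_\fg$ and in $V'$. Its $\mu$-weight is $-d$, where $d=(p-1)\sum m_\alpha^2$.
Let $\fk_\mu\subset\hg$ be the image of $\fg[[t]]$ under $t^\mu$.

\begin{lem} \label{norm}
In $V'$, the vector $\nu$ is killed by $\fk_\mu$, and the line $k\nu$ is stable
under $L[[t]]$.
\end{lem}

\begin{proof}
Let $\fa\subset\fk_\mu$ consist of the elements whose image in $\fg(K)$ lies in
$\fg[[t]]$, and put $\fn'=\fk_\mu\cap\fu_-(K)$. Then $\fk_\mu=\fa+\fn'$, and the
$f_{\alpha,-n}$ with $1\le n\le m_\alpha$ form a basis of $\fk_\mu/\fa$.

The element $h_0+\kappa(\mu,h)\mathbf 1\in\fa$ acts on $\vac$ by
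$$\kappa(\mu,h)=-\sum_{\alpha\in\Delta_U}m_\alpha\,\alpha(h).$$
This is also its trace on $\fk_\mu/\fa$; it is here that the critical level is
used. The other standard basis vectors of $\fa$ kill $\vac$ and have trace zero.
The action of $\fk_\mu$ on $V'$ is restricted. We thus get a map to $V'$ from the
left-hand side of \eqref{FS}, with $\fk=\fk_\mu$.

On the right-hand side of \eqref{FS}, the constants are $\fk_\mu$-invariant.
They are the only $\fn'$-invariants, because $\fk_\mu=\fa+\fn'$. On the left-hand
side, the monomial defining $\nu$ spans the space of lowest $\mu$-weight. So it
is $\fn'$-invariant, and hence $\fk_\mu$-invariant.

Finally, $L[[t]]$ fixes $\vac$, normalizes $\fn'$ and commutes with $\mu$. So it
preserves the lowest weight space $k\nu$ of $U(\fn')\vac$.
\end{proof}

\ssec{}

Put $\fu_\mu=\fk_\mu\cap\fu(K)\subset t\fu[[t]]$. The image $\CO'$ of $\CO$ in
$\CD'_U$ is the algebra of functions on the Frobenius kernel of $U[[t]]$. Let
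$C\subset\CO'$ consist of the functions invariant under {\it right} translations
by $\fu_\mu$. It contains $1$ and all the $\gamma_\alpha$.

Under left translations, $C$ is the restricted $\fu[[t]]$-module coinduced from
the trivial $\fu_\mu$-module. Its lowest $\mu$-weight is $-d$. The corresponding
weight space is a line $k\Gamma$, of the same $T$-weight as $\nu$. By \eqref{FS},
where now $\delta=0$, the module $C$ is generated by a single $\fu_\mu$-invariant
vector. The algebra $\fu[[t]]$ strictly raises $\mu$-weights. Hence the component
of this vector in weight $-d$ is non-zero and is again a generator. Thus $\Gamma$
is invariant under {\it left} translations by $\fu_\mu$, and it generates $C$.

Inversion on the group identifies $C$ with the space of all left
$\fu_\mu$-invariants in $\CO'$. So the latter also has lowest weight $-d$, with
weight space $k\Gamma$. Now $\gr\CW=\CO'\otimes A$, and $\fu[[t]]$ acts only on the
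first factor. The $\mu$-weights of $A$ are non-negative, and its part of weight
zero is $\gr V_\fl$. By induction on the PBW filtration, the $\fu_\mu$-invariants
of weight $-d$ in $\CW$ are precisely $\Gamma\otimes V_\fl$. Lemma \ref{norm}
therefore gives
\begin{equation} \label{hasse}
\phi(\nu)=\Gamma\otimes H
\end{equation}
for some $H\in V_\fl$. This is the {\it Hasse invariant}.

The group $L[[t]]$ acts diagonally on $\CW$ and preserves the line spanned by
$\Gamma\otimes H$. So it acts on $H$ by a character. As $H$ has $T$-weight zero,
this character is trivial, and $H\in\fz_\fl$. Applying $U(\fu[[t]])$ to
\eqref{hasse}, we see that the image of $\phi$ contains $C\otimes H$. This proves
Theorem \ref{free}.

\section{Non-vanishing of the Hasse invariant} \label{proof nonzero}

\ssec{}

We first compute $H$ in rank one, and then pass to the general case by a sequence
of simple reflections. Throughout this section we work over $\KK$.

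\begin{lem} \label{rank one}
Let $G$ have semisimple rank one, and let $L=T$. If the $p$-curvature $\psi$ of
$\partial+\check f-\lambda$ is regular, then $\lambda(H)\neq0$.
\end{lem}

\begin{proof}
Let $e,h,f$ be the standard triple, and write $\ell$ for $h$ regarded as an
element of $V_\fh$. Here $\nu=f_{-1}^{p-1}\vac$, and we take $\Gamma=\gamma^{p-1}$.
Let $\varepsilon:\CD_N\otimes V_\fh\to V_\fh$ take the coefficient of the vacuum in
the first factor. It kills vectors of non-zero weight. For $n>0$ it satisfies
$\varepsilon\circ e_{-n}=0$ and
$\varepsilon\circ h_{-n}=\ell_{-n}\circ\varepsilon$.

Work over $\mathbb Q$ for a moment. Put $X=\Ad_{\exp e}f=f+h-e$. The component of
weight zero in $X_{-1}^j\vac$ is $e_0^jf_{-1}^j\vac/j!$. The matrix
$\exp(zX/t)=1+zX/t$ has lower right entry $1-z/t$. So the middle factor of its
Gauss decomposition in $N\,T\,N_-$ is $\exp(\sum_{n>0}h_{-n}z^n/n)$, and
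$$\varepsilon\big(\exp(zX_{-1})\vac\big)=\exp\Big(\sum_{n>0}\ell_{-n}z^n/n\Big).$$
Differentiating $j$ times at $z=0$, we get
$\varepsilon(e_0^jf_{-1}^j\vac)=j!\,(\partial+\ell)^j(1)$. This identity has
integer coefficients. Taking $j=p-1$ and using \eqref{hasse}, we find
$$H=(\partial+\ell)^{p-1}(1).$$

Now specialize $\ell$ to $\langle\lambda,h\rangle$. Consider
$\nabla=\partial+\check f-\lambda$ in the two-dimensional representation of the
quotient $\mathfrak{sl}_2$ of $\cg$. After adding a scalar, which changes $\psi$
only by a scalar, we have $\nabla u_1=u_2$ and $\nabla u_2=\ell u_2$. So
$\nabla^pu_1=\lambda(H)u_2$. If $\lambda(H)=0$, then $\psi$ is diagonal. The
equation $[\nabla,\psi]=0$ then gives $[\check f,\psi]=0$. Hence $\psi$ is
central, and it is not regular.
\end{proof}

\ssec{}

Let $G$ be arbitrary again. Let $\overline\CD_N$ be the quotient of $\CD_N$ by
the vertex ideal generated by all $\beta_\alpha^p$ and $\gamma_\alpha^p$. This is
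the largest proper ideal that is homogeneous for both gradings, so the quotient is
compatible with property (c). An element $\lambda\in\Op_T(\KK)$ is a ring
homomorphism $V_\fh\to\KK$. Together with $w_\fb$ it defines a $\KK$-linear map
$$V_\fg\otimes\KK\to\overline\CD_N\otimes\KK,$$
whose kernel we denote by $I_\lambda$.

Let $\sigma(\lambda)\in\check\fh(\KK^p)$ be the characteristic of $\lambda$.
For a simple root $\alpha_i$, let $L_i$ be the corresponding Levi subgroup of
semisimple rank one, and let $\dot s_i\in L_i(k)$ lift the reflection $s_i$.

\begin{lem} \label{reflect}
Suppose that the image of $\lambda$ in $\Op_{L_i}(\KK)$ has regular $p$-curvature.
Then there is $\lambda'$ with the same image, such that
$\sigma(\lambda')=s_i\sigma(\lambda)$ and $\dot s_iI_\lambda\subset I_{\lambda'}$.
\end{lem}

\begin{proof}
Proposition \ref{reduction} for $T\subset L_i$ provides $\lambda'$. By (c),
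$I_\lambda$ is the preimage under $w_{\fp_i}$ of
$\overline\CD_{U_i}\otimes I^{L_i}_\lambda$, where $I^{L_i}_\lambda$ is the
analogous kernel for $L_i$. Since $w_{\fp_i}$ is $L_i$-equivariant, we may assume
that $G=L_i$.

Let $Z\subset V_\fg$ be the differential algebra generated by $\fz_\fg$ and
$\iota(\fg)$. By Lemma \ref{pcenter}, our map sends $Z\otimes\KK$ to $\KK$. This
character is given by the image of $\lambda$ in $\Op_G$ and by
$\sigma(\lambda)\in\fh^*\subset\fg^*$. Let $J_\lambda$ be its kernel. Then
$\dot s_iJ_\lambda=J_{\lambda'}$.

The equalities \eqref{localized} depend only on Theorem \ref{free} and
Proposition \ref{reduction}. By Lemma \ref{rank one}, they hold for an element $b$
in the image of $Z$ with $\lambda(b)\neq0$. Reducing them modulo $J_\lambda$ gives
$$(V_\fg\otimes\KK)/J_\lambda(V_\fg\otimes\KK)\simeq\overline\CD_N\otimes\KK.$$
So $I_\lambda=J_\lambda(V_\fg\otimes\KK)$, and
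$\dot s_iI_\lambda=J_{\lambda'}(V_\fg\otimes\KK)\subset I_{\lambda'}$.
\end{proof}

\begin{lem} \label{miura}
Let $\chi\in\Op_G(\KK)$ be arbitrary, and let $\sigma\in\check\fh(\KK^p)$ lie over
$\check\varpi(\psi_\chi)$. Then $\chi$ is the image of some $\lambda$ with
$\sigma(\lambda)=\sigma$.
\end{lem}

\begin{proof}
Trivialize the underlying bundle so that $\psi_\chi=\sigma+\check n$, as in
Sect.~\ref{Lreg}. Then $\partial\psi_\chi=0$, so the connection matrix centralizes
$\psi_\chi$. It therefore lies in the Jacobson--Morozov parabolic of $\check n$ in
$\check\fm$. The induced connection for the adjoint group of its Levi quotient
has zero $p$-curvature. By Cartier descent to the separably closed field $\KK^p$,
that connection is trivial, and so it has a horizontal Borel subalgebra.

The preimage is a horizontal Borel subalgebra of $\check\fm$ containing
$\check n$. After a gauge transformation in $\check M(\KK)$ it becomes
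$\check\fm\cap\check\fb_-$. We obtain a horizontal reduction to $\check B_-$ in
which $\psi_\chi$ has Cartan component $\sigma$. It remains to apply the
observation in Sect.~\ref{Lreg}.
\end{proof}

\ssec{}

We now prove Theorem \ref{nonzero}. Let $\sigma$ be as in Sect.~\ref{Lreg}. By
Lemma \ref{miura} for $L$, the oper $\chi_L$ is the image of some $\lambda_0$ with
$\sigma(\lambda_0)=\sigma$.

Let $w=w_0w_{0,L}$ be the element of $W$ whose set of inversions is $\Delta_U$.
Choose a reduced expression $w=s_{i_q}\cdots s_{i_1}$, and put
$w_j=s_{i_j}\cdots s_{i_1}$ for $1\le j\le q$. We construct $\lambda_j$
inductively, with image $\chi$, so that
$$\sigma(\lambda_j)=w_j\sigma,\qquad \dot w_jI_{\lambda_0}\subset I_{\lambda_j}.$$
Suppose that we have reached $\lambda_{j-1}$. Put $i=i_j$ and
$w'=s_{i_{j-1}}\cdots s_{i_1}$. To apply Lemma \ref{reflect}, we must check that
the $p$-curvature of $\partial+\check f-\lambda_{j-1}$ has a regular projection to
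$\check\fl_i$.

Conjugate this $p$-curvature by $\check N_-$ to the Jordan form
$w'\sigma+\check n'$. If $w'\sigma$ does not vanish on $\check\alpha_i$, the
projection is regular semisimple. Otherwise $\check\alpha_i$ is a simple root of
the centralizer of $w'\sigma$. Since $w'^{-1}\alpha_i\in\Delta_U$, the
corresponding simple factor of $\check\fm$ is not contained in $\check\fl$. By
$L$-regularity, $\check n'$ is regular on this factor. So its component along
$-\check\alpha_i$ is non-zero, and the projection is again regular. This completes
the construction of the $\lambda_j$.

Suppose that $\chi_L(H)=0$. By \eqref{hasse} and property (c), we have
$\nu\in I_{\lambda_0}$. Hence $\dot w\nu\in I_{\lambda_q}$. But up to a non-zero
scalar,
$$\dot w\nu=\prod_{\alpha\in\Delta_U}\ \prod_{n=1}^{m_\alpha}
e_{-w\alpha,-n}^{\,p-1}\,\vac,$$
and all the roots $-w\alpha$ are positive. By (b), the symbol of the image of this
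vector is, modulo the $\gamma$'s, the monomial $\prod\beta_{-w\alpha,-n}^{\,p-1}$.
This monomial is non-zero in $\gr\overline\CD_N$, a contradiction. Theorem
\ref{nonzero} follows, and the proof of Theorem \ref{main} is complete.

\end{document}
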